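\documentclass[a4paper,10pt,leqno]{amsart}

\title{Dual cells and approximate fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
We give a short proof of Steimle's theorem that a fibration with homotopy finite fibers over a finite simplicial complex can be replaced by an approximate fibration defined on a compact ENR. The replacement is a union of products with dual cells of the base, and its approximate lifts are obtained from exact lifts in a pull-back of the given fibration. The total space we construct is a compact polyhedron, and the projection is piecewise linear.
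\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If the base and the fibers of a fibration have the homotopy type of finite complexes, then so does the total space. Passing to a finite model of the total space, however, usually destroys the homotopy lifting property. Steimle \cite{Steimle} proved that a suitable compact model retains the following weaker property, which is due to Coram and Duvall \cite{Coram-Duvall}. We write $I=[0,1]$.

\begin{definition}
We call $q\colon X\to B$ an \emph{approximate fibration} if the following holds for every space $T$ and every open cover $\mathcal U$ of $B$. Whenever $u\colon T\to X$ and $h\colon T\times I\to B$ satisfy $h(-,0)=qu$, there is a homotopy $H\colon T\times I\to X$ with $H(-,0)=u$ such that, for each $(z,s)$, some member of $\mathcal U$ contains both $qH(z,s)$ and $h(z,s)$.
\end{definition}

This note gives an elementary proof of Steimle's result \cite[Theorem 1.2]{Steimle}, in a slightly sharper form:

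\begin{theorem}\label{main}
Let $B$ be a finite simplicial complex, and let $p\colon E\to B$ be a fibration each of whose fibers is homotopy equivalent to a finite simplicial complex. Then $p$ fits into a strictly commutative triangle
\[\xymatrix{
X \ar[rr]^\varphi \ar[rd]_q && E \ar[ld]^p\\
 & B
}\]
with $X$ a compact ENR, $\varphi$ a homotopy equivalence and $q$ an approximate fibration. In fact, $X$ can be taken to be a compact polyhedron and $q$ to be piecewise linear.
\end{theorem}

Farrell, L\"uck and Steimle \cite{FLS} use factorizations of this kind to define their torsion obstruction to approximately fibering a manifold. Earlier, Ferry \cite{Ferry} had constructed compact ANR models for fibrations over the circle, even with finitely dominated fibers, and Quinn \cite[Lemma 3.3.1]{Quinn} had shown that block bundle projections are homotopic to approximate fibrations.

The argument in \cite{Steimle} has two parts. First, $X$ is built by rectifying a homotopy coherent diagram and taking its homotopy colimit. Then $q$ is shown to be an approximate fibration by an induction which rests on Quillen's quasi-fibration lemma and on the local recognition theorem of Hughes, Taylor and Williams \cite[Theorem 12.15]{HTW}. The proof below needs none of these tools, and it quotes no result about approximate fibrations. Its input from homotopy theory consists of the four standard statements in Fact \ref{facts}.

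Here is the idea. Choose a finite complex $Y$ with subcomplexes $Y_\sigma$ which model the spaces $E_\sigma=p^{-1}(\sigma)$, for $\sigma$ a simplex of $B$. If $D(\sigma)\subset B$ is the dual cell of $\sigma$, we obtain maps
\[
X=\bigcup_\sigma Y_\sigma\times D(\sigma)\longrightarrow
\bigcup_\sigma E_\sigma\times D(\sigma)\longrightarrow
\bigcup_\sigma \sigma\times D(\sigma)\xrightarrow{\ (a,b)\mapsto b\ } B,
\]
whose composite is $q$. The first map is a fiber homotopy equivalence over $B$, and the second is a pull-back of $p$. The third is the limit, as $t\to0$, of the \emph{homeomorphisms} $(a,b)\mapsto ta+(1-t)b$. So $q$ is fiber homotopy equivalent to a uniform limit of fibrations, and approximate lifts can be written down directly.

Several of the ingredients have precedents. The space $X$ is a concrete form of the ordinary homotopy colimit of $\sigma\mapsto Y_\sigma$. The idea of taking a homotopy colimit over the simplices of $B$ comes from \cite{Steimle}, which builds on Hatcher's iterated mapping cylinders \cite{Hatcher75}. The construction of $Y$ is the usual cell-by-cell argument, and compact models which are equivalences over each simplex also occur in \cite[Section 9]{FLS}. The space $\bigcup\sigma\times D(\sigma)$ is the flag cellulation of Adams-Florou \cite[Section 3]{Adams-Florou}. He approximates its \emph{first} projection by homeomorphisms in order to study simplicial maps with contractible point inverses. The principle that limits of fibrations are approximate fibrations goes back to \cite{Coram-Duvall}. The contribution of this note is the observation that these ingredients prove Theorem \ref{main} once $p$ is pulled back along one projection and mapped to $B$ by the other.

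Section \ref{sec:blocks} constructs $Y$, section \ref{sec:dual} treats the dual cells, and section \ref{sec:limits} produces the approximate lifts. Section \ref{sec:proof} deduces Theorem \ref{main}. The supplementary results of \cite{Steimle} on simple homotopy types are not discussed.

Throughout, fibrations are Hurewicz fibrations, deformation retractions are strong, and simplices are closed and non-empty. We embed $B$ in Euclidean space by its barycentric coordinates $b=(b_v)$, indexed by the vertices $v$. Distances are measured in the maximum norm, so that $|a-b|\le1$ for $a,b\in B$. Inequalities involving maps are meant pointwise.

\section{Block equivalences}\label{sec:blocks}

\begin{definition}
A \emph{space with blocks} over $B$ is a space $Y$ covered by closed subspaces $Y_\sigma$, one for each simplex $\sigma$ of $B$, such that $Y_\tau\subset Y_\sigma$ whenever $\tau\subset\sigma$. A \emph{block map} sends each block into the block with the same index. A \emph{block homotopy} is a homotopy through block maps, and a \emph{block equivalence} is a block map which has an inverse up to block homotopy.
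\end{definition}

For example, $B$ has the blocks $\sigma$ and $E$ has the blocks $E_\sigma=p^{-1}(\sigma)$.

\begin{proposition}\label{prop:model}
For $p\colon E\to B$ as in Theorem \ref{main}, there is a block equivalence $f\colon Y\to E$, where $Y$ is a finite simplicial complex whose blocks are subcomplexes.
\end{proposition}

We first record the results to be quoted.

\begin{fact}\label{facts}
\begin{enumerate}
\item The pull-back of a homotopy equivalence along a fibration is a homotopy equivalence \cite{Brown-Heath}.
\item The pull-back of a closed cofibration along a fibration is a closed cofibration \cite[Theorem 12]{Strom}.
\item If an inclusion $A\subset Z$ is a cofibration and a homotopy equivalence, then $Z$ deformation retracts onto $A$ \cite[Corollary 0.20]{Hatcher02}.
\item Let $g\colon A\to K$ be a continuous map of finite simplicial complexes. There is a finite simplicial complex $M$, containing an iterated barycentric subdivision of $A$ as a subcomplex, and a homotopy equivalence $\rho\colon M\to K$ with $\rho|_A\simeq g$. (Take the simplicial mapping cylinder of a simplicial approximation to $g$; see \cite[Theorem 2C.1 and the proof of Theorem 2C.5]{Hatcher02}.)
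\end{enumerate}
\end{fact}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The mapping cylinder $Z$ of a block map $f\colon Y\to E$ has the blocks $Z_\sigma=\cyl(Y_\sigma\to E_\sigma)$, which meet $Y$ in $Y_\sigma$ and $E$ in $E_\sigma$. The standard deformation retraction of $Z$ onto $E$ is a block homotopy. So it suffices to construct $f$ in such a way that $Z$ also deformation retracts onto $Y$ by a block homotopy. We do this by induction on the number of simplices, starting with $B=\emptyset$.

Let $\sigma$ be a maximal simplex of $B$. Suppose that $f'\colon Y'\to E'$, with mapping cylinder $Z'$, has been constructed over the subcomplex formed by the other simplices. Write $Y_\partial$, $E_\partial$ and $Z_\partial$ for the unions of the blocks indexed by the proper faces of $\sigma$.

By (i), $E_\sigma$ is homotopy equivalent to a fiber of $p$, so there is a homotopy equivalence $k\colon K\to E_\sigma$ from a finite simplicial complex. Choose $g\colon Y_\partial\to K$ with $kg\simeq f'|_{Y_\partial}$, apply (iv) to $g$, and put $Y_\sigma=M$. By homotopy extension, $k\rho$ is homotopic to a homotopy equivalence $f_\sigma\colon Y_\sigma\to E_\sigma$ which agrees with $f'$ on $Y_\partial$. Set
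\[
Y=Y'\cup_{Y_\partial}Y_\sigma,\qquad f=f'\cup f_\sigma .
\]
After barycentric subdivisions, $Y$ is a finite simplicial complex whose blocks are subcomplexes. The cylinder $Z$ is the union of the closed subspaces $Z'$ and $Z_\sigma$, which meet in $Z_\partial$.

Consider the inclusion of $A=Y_\sigma\cup Z_\partial$ into $Z_\sigma$. It is a cofibration, because it factors as $A\subset A\cup E_\sigma\subset Z_\sigma$, where the first step is a push-out of $E_\partial\subset E_\sigma$, a cofibration by (ii), and the second is a push-out of the CW inclusion
\[
Y_\sigma\times\partial I\,\cup\, Y_\partial\times I\ \subset\ Y_\sigma\times I .
\]
It is also a homotopy equivalence. Indeed, the given deformation of $Z'$ restricts to a deformation retraction of $Z_\partial$ onto $Y_\partial$, so $A$ deformation retracts onto $Y_\sigma$; and $Y_\sigma\subset Z_\sigma$ is a homotopy equivalence because $f_\sigma$ is one.

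By (iii) we may therefore deformation retract $Z_\sigma$ onto $A$, keeping $Z'$ fixed. Then we deformation retract $Z'$ onto $Y'$, keeping $Y_\sigma$ fixed. Both stages preserve all blocks, and together they deformation retract $Z$ onto $Y$.
\end{proof}

\section{Dual cells}\label{sec:dual}

The \emph{dual cell} of a simplex $\sigma$ of $B$ is
\[
D(\sigma)=\{b\in B \mid b_v=\max\nolimits_w b_w\text{ for every vertex $v$ of $\sigma$}\}.
\]
Within each simplex of $B$ it is cut out by linear inequalities, so it is a finite union of convex polytopes. For any space with blocks $Y$, define
\[
\wh Y=\bigcup_\sigma Y_\sigma\times D(\sigma)\ \subset\ Y\times B .
\]
We regard $\wh Y$ as a space over $B$ by means of the second projection. If $f$ is a block map, then $f\times\id_B$ restricts to a map $\wh f$ over $B$. In the same way, a block homotopy induces a homotopy over $B$. Hence:

\begin{lemma}\label{lem:fhe}
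If $f$ is a block equivalence, then $\wh f$ is a fiber homotopy equivalence over $B$.\qed
\end{lemma}

\begin{example}
For $B=[0,1]$, the space $\wh B$ is the staircase
\[
\{0\}\times[0,\tfrac12]\ \cup\ [0,1]\times\{\tfrac12\}\ \cup\ \{1\}\times[\tfrac12,1].
\]
The second projection collapses the middle segment, but it becomes bijective as soon as the direction of projection is tilted.
\end{example}

The next lemma says that this happens for every $B$.

\begin{lemma}\label{lem:tilt}
The formula $c_t(a,b)=ta+(1-t)b$, for $t\in I$, defines a homotopy $c_t\colon\wh B\to B$ with $|c_t-c_0|\le t$. For $0<t<1$ the map $c_t$ is a homeomorphism.
\end{lemma}

\begin{proof}
A pair $(a,b)\in B\times B$ belongs to $\wh B$ exactly when
\begin{equation}\label{eq:hatB}
a_v>0\quad\Longrightarrow\quad b_v=\max\nolimits_w b_w
\end{equation}
for all vertices $v$. In this case $a$ lies in the smallest simplex containing $b$, so $c_t(a,b)\in B$. Moreover $|c_t(a,b)-c_0(a,b)|=t|a-b|\le t$.

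Now let $0<t<1$. As $\wh B$ is compact, it suffices to show that each $x\in B$ has exactly one preimage under $c_t$. The continuous function $m\mapsto\sum_v\min(x_v,m)$ increases strictly from $0$ to $1$ on $[0,\max_v x_v]$ and is constant afterwards. So there is a unique $m\ge0$ with
\[
\sum\nolimits_v\min(x_v,m)=1-t .
\]
Define $a$ and $b$ by
\[
(1-t)\,b_v=\min(x_v,m),\qquad t\,a_v=x_v-\min(x_v,m).
\]
The coordinates of each of these points are non-negative, have sum $1$, and vanish where those of $x$ do. Thus $a,b\in B$. If $a_v>0$, then $(1-t)b_v=m$, so $b_v$ is maximal. Hence $(a,b)\in\wh B$, and $c_t(a,b)=x$.

Let $(a',b')$ be any preimage of $x$, and put $m'=(1-t)\max_w b'_w$. If $b'_v$ is maximal, then $(1-t)b'_v=m'\le x_v$. Otherwise $a'_v=0$ by \eqref{eq:hatB}, and $(1-t)b'_v=x_v<m'$. In both cases $(1-t)b'_v=\min(x_v,m')$. Summing over $v$ gives $m'=m$, whence $b'=b$ and $a'=a$.
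\end{proof}

\begin{remark}
The decompositions of $B$ given by the maps $c_t$ are the slices of the prism described in \cite[Section 3]{Adams-Florou}. When $B$ is a simplex, \eqref{eq:hatB} says that $a$ is a subgradient of the function $\max$ at $b$, and $c_t$ is a form of Minty's parametrization of a monotone graph \cite{Minty}.
\end{remark}

\section{Limits of fibrations}\label{sec:limits}

\begin{lemma}\label{lem:limit}
Let $r_t\colon W\to B$, $t\in I$, be a homotopy such that $|r_t-r_0|\le t$ and such that $r_t$ is a fibration for $0<t<1$. Then any map $q\colon X\to B$ which is fiber homotopy equivalent to $r_0$ is an approximate fibration.
\end{lemma}

\begin{proof}
Choose $i\colon X\to W$ and $j\colon W\to X$ with $r_0i=q$ and $qj=r_0$, and a homotopy over $B$ from $\id_X$ to $ji$. Let $u\colon T\to X$ and $h\colon T\times I\to B$ satisfy $h(-,0)=qu$, and let $0<\eps<1$. We will find $H\colon T\times I\to X$ with $H(-,0)=u$ and $|qH-h|\le4\eps$. This suffices, since every open cover of $B$ has a Lebesgue number.

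We first solve the problem on a longer time interval. Extend $h$ to $T\times[-1,1]$ by setting $h(z,s)=qu(z)$ for $s\le0$. The homotopy
\[
h'\colon T\times[-\eps,1]\to B,\qquad
h'(z,s)=\begin{cases} r_{-s}\,iu(z), & s\le0,\\ h(z,s), & s\ge0,\end{cases}
\]
starts at $r_\eps iu$ and satisfies $|h'-h|\le\eps$. Lift it through the fibration $r_\eps$ to a homotopy $G\colon T\times[-\eps,1]\to W$ starting at $iu$. Then
\[
|qjG-h|\le|r_0G-r_\eps G|+|h'-h|\le2\eps .
\]
Extend $jG$ over $T\times[-1,-\eps]$ by the homotopy over $B$ from $u$ to $jiu$. The result is a map
\[
L\colon T\times[-1,1]\to X\qquad\text{with}\qquad L(-,-1)=u,\quad |qL-h|\le2\eps .
\]

It remains to change the time parameter. For $(z,s)\in T\times I$ let
\[
d(z,s)=\diam h(\{z\}\times[0,s])=\max_{\alpha,\beta\in I}|h(z,\alpha s)-h(z,\beta s)| .
\]
This function is continuous because $I^2$ is compact. Put
\[
\theta(z,s)=\min\Bigl(s,\ \frac{d(z,s)}{\eps}-1\Bigr)\in[-1,s],\qquad H(z,s)=L\bigl(z,\theta(z,s)\bigr).
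\]
Since $\theta(z,0)=-1$, we have $H(-,0)=u$. At each point either $\theta(z,s)=s$ or $d(z,s)<2\eps$. In both cases $|h(z,\theta(z,s))-h(z,s)|\le2\eps$, and therefore $|qH-h|\le4\eps$.
\end{proof}

\section{Proof of the factorization theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f\colon Y\to E$ from Proposition \ref{prop:model}. Let $X=\wh Y$, and let $q\colon X\to B$ be the second projection. With $Y$ realized in a Euclidean space, $X$ is a finite union of convex polytopes. So it is a compact polyhedron, and in particular a compact ENR \cite[Corollary A.10]{Hatcher02}. The map $q$ is the restriction of a linear map.

Since $E_\sigma=p^{-1}(\sigma)$, we have $\wh E=\{(e,b)\in E\times B\mid (p(e),b)\in\wh B\}$. As $c_1(a,b)=a$, this says that the square in the diagram
\[\xymatrix{
X \ar[rr]^{\wh f} && {\wh E} \ar[rr]^{\pi} \ar[d]_{\wh p} && E \ar[d]^p\\
 && {\wh B} \ar[rr]^{c_1} && B
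}\]
is a pull-back, where $\pi$ is the first projection. In particular $\wh p$ is a fibration.

Put $r_t=c_t\,\wh p\colon\wh E\to B$. By Lemma \ref{lem:tilt}, $|r_t-r_0|\le t$ and $r_t$ is a fibration for $0<t<1$. The map $r_0$ is the second projection of $\wh E$, so $\wh f$ is a fiber homotopy equivalence from $q$ to $r_0$ by Lemma \ref{lem:fhe}. Lemma \ref{lem:limit} now shows that $q$ is an approximate fibration.

Finally, $c_1$ is homotopic to the homeomorphism $c_{1/2}$, so $\pi$ is a homotopy equivalence by Fact \ref{facts}(i). Thus $\pi\wh f\colon X\to E$ is a homotopy equivalence, and
\[
p\,\pi\wh f=r_1\wh f\simeq r_0\wh f=q .
\]
Lifting this homotopy through $p$ deforms $\pi\wh f$ into a homotopy equivalence $\varphi$ with $p\varphi=q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams-Florou}
S.~Adams-Florou, \emph{A controlled local-global theorem for simplicial complexes}, arXiv:1310.3066 (2013).

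\bibitem{Brown-Heath}
R.~Brown and P.~R.~Heath, \emph{Coglueing homotopy equivalences}, Math. Z. \textbf{113} (1970), 313--325.

\bibitem{Coram-Duvall}
D.~S.~Coram and P.~F.~Duvall, Jr., \emph{Approximate fibrations}, Rocky Mountain J. Math. \textbf{7} (1977), 275--288.

\bibitem{FLS}
F.~T.~Farrell, W.~L\"uck and W.~Steimle, \emph{Approximately fibering a manifold over an aspherical one}, Math. Ann. \textbf{370} (2018), 669--726; arXiv:1603.07934.

\bibitem{Ferry}
S.~Ferry, \emph{Approximate fibrations with nonfinite fibers}, Proc. Amer. Math. Soc. \textbf{64} (1977), 335--345.

\bibitem{Hatcher75}
A.~Hatcher, \emph{Higher simple homotopy theory}, Ann. of Math. (2) \textbf{102} (1975), 101--137.

\bibitem{Hatcher02}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HTW}
C.~B.~Hughes, L.~R.~Taylor and E.~B.~Williams, \emph{Bundle theories for topological manifolds}, Trans. Amer. Math. Soc. \textbf{319} (1990), 1--65.

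\bibitem{Minty}
G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{Quinn}
F.~Quinn, \emph{Ends of maps, I}, Ann. of Math. (2) \textbf{110} (1979), 275--331.

\bibitem{Steimle}
W.~Steimle, \emph{Homotopy coherent diagrams and approximate fibrations}, arXiv:1107.5213 (2011).

\bibitem{Strom}
A.~Str{\o}m, \emph{Note on cofibrations II}, Math. Scand. \textbf{22} (1968), 130--142.

\end{thebibliography}

\end{document}
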